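\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dcut}{\mathrm{d}_\Box}

\title{A short proof of the devil's staircase for\\ chip-firing on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiss, Levine and T\'othm\'er\'esz proved that, for suitable chip configurations, the activity diagrams of parallel chip-firing on Erd\H os--R\'enyi graphs converge uniformly to a devil's staircase. We give a short, self-contained proof of this theorem. The method is to trap the number of chips received by every vertex, at all times, between two orbits of nearby circle maps. We also give a separate short proof of their theorems on the existence and continuity of the activity on graphons.
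\end{abstract}

\section{Introduction}

This paper concerns the long-run firing rate, or activity, of parallel chip-firing, viewed as a function of the number of chips. In simulations on the square grid, Bagnoli, Cecconi, Flammini and Vespignani \cite{BCFV} found that this function resembles a Devil's staircase. Levine \cite{Levine} explained the phenomenon for complete graphs by identifying the activity with the rotation number of a circle map. Kiss, Levine and T\'othm\'er\'esz \cite{KLT} extended his result to Erd\H os--R\'enyi graphs. To do so, they developed a notion of finite diameter for graphons, used it to show that the activity exists, proved that the activity is continuous in the cut distance, and then applied Levine's theorem to the limit graphon. We show that the result on random graphs needs none of these steps. It follows from a direct comparison with Levine's circle map.

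\subsection{Preliminaries}

Let $G$ be a finite connected graph with at least two vertices. A \emph{chip configuration} is a function $\sigma:V(G)\to[0,\infty)$. When a vertex \emph{fires}, it sends one chip to each neighbor. In one step of the \emph{parallel chip-firing}, all vertices act simultaneously, with $v$ firing $\fl{\sigma(v)/\deg_G(v)}$ times. The \emph{odometer} $u_k(v)$ counts the firings of $v$ in the first $k$ steps.

The total number of chips and the fractional part at each vertex are conserved, so the process is eventually periodic. By connectedness, all vertices fire equally often in a period. Thus the \emph{activity} $a(G,\sigma)=\lim_k u_k(v)/k$ exists and does not depend on $v$. The \emph{activity diagram} is the function
\[
s(G,\sigma)(y)=a(G,\sigma+y\deg_G),\qquad y\in[0,1].
\]
A \emph{Devil's staircase} is a continuous nondecreasing function from $[0,1]$ onto $[0,1]$ that is locally constant on an open dense set. We write $G(n,p)$ for the random graph on $v_1,\dots,v_n$ whose edges appear independently with probability $p$.

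\subsection{Results}

Our aim is Theorem \ref{t:main}, the main theorem of \cite{KLT} (Theorem 6.8 there; we use the numbering of the arXiv version). It says that if the rescaled chip configurations on $G(n,p)$ converge in $L^1$ to a stable limit satisfying two nondegeneracy conditions, then almost surely the activity diagrams converge uniformly to a Devil's staircase.

The proof rests on one observation. Suppose that every vertex sees, up to an error $\eps$, the same distribution of chips among its neighbors. The odometer obeys a monotone recursion, so this error can be absorbed into the parameter $y$, however long the process runs. The activity diagram therefore lies between the two horizontal translates by $\pm\eps$ of the limiting diagram (Lemma \ref{l:compare}). In $G(n,p)$ we can take $\eps\to0$, by Hoeffding's inequality. As a by-product, the heights of the stairs are attained exactly on large finite graphs (Remark \ref{r:lock}).

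Several ingredients are known, and we reprove them for completeness. The odometer recursion was used for lattice sandpiles by Babai and Gorodezky \cite{BG} and by Bou-Rabee \cite[Section 2.2]{BR}. The circle map is due to Levine, who also compared it with its translates in the case of complete graphs \cite[Proposition 11]{Levine}. The facts about rotation numbers are classical; see \cite[Chapter 11]{KH} and \cite[Proposition 10]{Levine}. Our contribution is the vertex-by-vertex comparison, which works even though the dynamics on $G(n,p)$ is not itself given by a circle map.

The proof of Theorem \ref{t:main} is contained in Sections \ref{s:graphons} and \ref{s:staircase}. Section \ref{s:continuity} is not needed for it. There we use the same recursion to reprove, in full generality, the existence and continuity theorems of \cite{KLT}. We do not revisit the remaining results of that paper, which concern graphons without a lower bound on the degrees and geometrically distributed chips.

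\section{Parallel chip-firing on graphons}\label{s:graphons}

In this section we recall the setting of \cite{KLT}, which lets us treat all graphs on one vertex set, and we record two elementary lemmas. Statements about functions on $[0,1]$ are meant almost everywhere with respect to the Lebesgue measure $\lambda$.

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We write $C_p$ for the graphon with constant value $p$. For $f\in L^1$ put
\[
Af(x)=\int_0^1W(x,z)f(z)\,dz,\qquad \deg_W=A1,\qquad Pf=\frac{Af}{\deg_W}.
\]
We only consider graphons with $\deg_W\ge d$ for some $d>0$. The averaging operator $P$ preserves order and fixes constants, and
\begin{equation}\label{e:bound}
\|Af\|_\infty\le\|f\|_1,\qquad \|Pf\|_\infty\le\|f\|_1/d.
\end{equation}
For a sequence of graphons $W_n$ we write $A_n$, $\deg_n$ and $P_n$.

A \emph{chip configuration} on $W$ is a nonnegative $\sigma\in L^1$. One step takes it to the configuration
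\[
U\sigma=\sigma-f\deg_W+Af,\qquad\text{where } f=\fl{\sigma/\deg_W}.
\]
The \emph{odometer} is $u_k=\sum_{i=0}^{k-1}\fl{U^i\sigma/\deg_W}$. If $u_k/k$ converges almost everywhere to a constant, then this constant is the \emph{activity} $a(W,\sigma)$. The activity diagram $s(W,\sigma)$ is defined as for graphs.

Finite graphs are a special case. Given a graph $G$ on $v_1,\dots,v_n$, let $I_i=[\frac{i-1}n,\frac in)$, and let $W_G$ be the indicator of the union of the squares $I_i\times I_j$ with $v_iv_j\in E(G)$. Given a configuration $\sigma$ on $G$, let $\tilde\sigma=\sigma(v_i)/n$ on $I_i$. Degrees and chips are both scaled by $1/n$, so $(G,\sigma)$ and $(W_G,\tilde\sigma)$ have the same odometers and the same activity diagram.

\begin{lemma}\label{l:rec}
With $h=\sigma/\deg_W$, the odometer satisfies $u_0=0$ and $u_{k+1}=\fl{h+Pu_k}$.
\end{lemma}

\begin{proof}
Summing the first $k$ updates and dividing by the degree gives
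\begin{equation}\label{e:balance}
U^k\sigma/\deg_W=h+Pu_k-u_k.
\end{equation}
Now take integer parts, using that $u_k$ is integer-valued.
\end{proof}

\begin{lemma}\label{l:floor}
If $f_n\to f$ in $L^1$ and $f\notin\Z$ almost everywhere, then $\fl{f_n}\to\fl f$ in $L^1$.
\end{lemma}

\begin{proof}
The fractional part is continuous off $\Z$, so $f_n-\fl{f_n}\to f-\fl f$ in measure. These functions are bounded by $1$, so they also converge in $L^1$.
\end{proof}

\section{The Devil's staircase phenomenon}\label{s:staircase}

In this section we prove the main theorem. Let $0<p\le1$, and let $\sigma$ be a chip configuration on $C_p$ such that
\begin{equation}\label{e:H1}
\sigma<p\quad\text{and}\quad\lambda(\{\sigma=c\})=0\text{ for every }c\in\R.
\end{equation}
Put $g=\sigma/p$, and for $t,y\in\R$ define
\[
\Phi(t)=\int_0^1\fl{g(x)+t}\,dx,\qquad \Phi_y(t)=\Phi(t)+y.
\]
Since $0\le g<1$, we have $\Phi(t)=\lceil t\rceil-\lambda(\{g<\lceil t\rceil-t\})$. So $\Phi_y$ is the map denoted by $\Phi_{\sigma/p,y}$ in \cite{KLT}. The function $\Phi$ is nondecreasing, commutes with integer translations and fixes the integers. It is continuous by Lemma \ref{l:floor}. Let $\overline\Phi_y$ be the map of $\R/\Z$ induced by $\Phi_y$. The second hypothesis of the theorem is that
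\begin{equation}\label{e:H2}
\overline\Phi_y^{\,q}\ne\mathrm{Id}\quad\text{for all }y\in[0,1]\text{ and all integers }q\ge1.
\end{equation}

\begin{thm}[Kiss, Levine and T\'othm\'er\'esz]\label{t:main}
Let $0<p\le 1$ and $G_n=G(n,p)$. With probability one, the following holds. Whenever $\sigma$ satisfies \eqref{e:H1} and $\sigma_n$ are chip configurations on $G_n$ with $\|\tilde\sigma_n-\sigma\|_1\to0$, the diagrams $s(G_n,\sigma_n)$ are defined for all large $n$ and converge uniformly to $s(C_p,\sigma)$. If \eqref{e:H2} also holds, then $s(C_p,\sigma)$ is a Devil's staircase.
\end{thm}

In particular, the configurations may depend on the graphs, and no bound on the individual values $\sigma_n(v)$ is assumed.

\subsection{Comparison with a circle map}

We begin with the classical lemma that produces the staircase.

\begin{lemma}\label{l:rot}
The rotation number $\rho(y)=\lim_k\Phi_y^k(t)/k$ exists and does not depend on $t$. It is continuous and nondecreasing in $y\in\R$. Under \eqref{e:H2}, its restriction to $[0,1]$ is a Devil's staircase.
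\end{lemma}

\begin{proof}
The iterates of $\Phi_y$ are nondecreasing and commute with integer translations. Hence $|\Phi_y^k(t)-\Phi_y^k(0)|\le|t|+1$, and we may take $t=0$. Fix $k\geq 1$ and let $m=\fl{\Phi_y^k(0)}$. Induction on $j$ gives $jm\le\Phi_y^{jk}(0)\le j(m+1)$. As $\Phi_y-\mathrm{Id}$ is bounded, all limit points of $\Phi_y^i(0)/i$ lie in $[\frac mk,\frac{m+1}k]$. Since $k$ is arbitrary, the limit exists, and $|\rho(y)-\Phi_y^k(0)/k|\le1/k$. So $\rho$ is a uniform limit of continuous nondecreasing functions of $y$. Also $\rho(0)=0$ and $\rho(1)=1$, because $\Phi$ fixes the integers.

It remains to show that, under \eqref{e:H2}, every open interval $J\subseteq[0,1]$ has a subinterval on which $\rho$ is constant. If $\rho$ is not constant on $J$, then it takes a rational value $r/q$, with $q\ge1$, at some $y\in J$. By \eqref{e:H2} there is a $t$ with $\Phi_y^q(t)\ne t+r$. Suppose that $\Phi_y^q(t)>t+r$. Then $\Phi_{y'}^q(t)>t+r$ for all $y'<y$ close enough to $y$, and iterating gives $r/q\le\rho(y')\le\rho(y)=r/q$. If $\Phi_y^q(t)<t+r$, the same argument works for $y'>y$.
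\end{proof}

The next lemma is the key step.

\begin{lemma}\label{l:compare}
Let $\tau$ be a chip configuration on a graphon $W$, let $h=\tau/\deg_W$, and let $\eps\ge0$. Suppose that
\begin{equation}\label{e:hyp}
\big\|P\fl{h+t}-\Phi(t)\big\|_\infty\le\eps\quad\text{for every }t\in\R.
\end{equation}
Then for each $y\in[0,1]$, the odometer of $\tau+y\deg_W$ satisfies
\[
\rho(y-\eps)\le\liminf_k\frac{u_k}k\le\limsup_k\frac{u_k}k\le\rho(y+\eps).
\]
\end{lemma}

\begin{proof}
Let $z_k=y+Pu_k$. By Lemma \ref{l:rec} we have $u_{k+1}=\fl{h+z_k}$, and so
\[
z_0=y,\qquad z_{k+1}=y+P\fl{h+z_k}.
\]
If $z_k\le t$ for a constant $t$, then $z_{k+1}\le y+P\fl{h+t}\le\Phi_{y+\eps}(t)$ by \eqref{e:hyp}. Likewise, $z_k\ge t$ implies $z_{k+1}\ge\Phi_{y-\eps}(t)$. By induction,
\[
\Phi_{y-\eps}^k(y)\le z_k\le\Phi_{y+\eps}^k(y)\qquad\text{for all }k.
\]
Divide by $k$, and use that $|u_{k+1}-z_k|\le h+1$.
\end{proof}

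For $W=C_p$ and $\tau=\sigma$ we have $h=g$ and $Pf=\int f$, so \eqref{e:hyp} holds with $\eps=0$. Therefore the activity diagram of $\sigma$ on $C_p$ exists, and
\begin{equation}\label{e:limit}
s(C_p,\sigma)=\rho\quad\text{on }[0,1].
\end{equation}

\subsection{Random graphs}

We now verify \eqref{e:hyp} for $W_n=W_{G_n}$. We use Hoeffding's inequality \cite{Hoeffding} in the following form: a sum of at most $n$ independent random variables with values in $[0,1/n]$ differs from its mean by more than $\eta$ with probability at most $2e^{-2\eta^2n}$.

\begin{lemma}\label{l:random}
With probability one, $G_n$ is connected for all large $n$, and
\begin{equation}\label{e:avg}
\textstyle\big\|A_nf_n-p\int f\big\|_\infty\to0\quad\text{whenever } f_n\to f\text{ in }L^1.
\end{equation}
\end{lemma}

\begin{proof}
The probability that some two vertices have no common neighbor is at most $n^2(1-p^2)^{n-2}$. This is summable, so the Borel--Cantelli lemma gives the first claim.

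Let $\varphi=\one_{[0,r]}$ with $r\in[0,1]$ rational. On $I_i$, the function $A_n\varphi$ equals $\sum_{j\ne i}\xi_{ij}\int_{I_j}\varphi$, where $\xi_{ij}$ is the indicator of the edge $v_iv_j$. The mean of this sum is within $1/n$ of $p\int\varphi$. By Hoeffding's inequality and a union bound over $i$,
\[
\textstyle\mathbb P\big(\|A_n\varphi-p\int\varphi\|_\infty>\eta+\frac1n\big)\le2ne^{-2\eta^2n}.
\]
By the Borel--Cantelli lemma, almost surely $\|A_n\varphi-p\int\varphi\|_\infty\to0$ for all these countably many $\varphi$, and hence for every $\varphi$ in their linear span. This span is dense in $L^1$. If $f_n\to f$ in $L^1$, then by \eqref{e:bound} the upper limit of the norm in \eqref{e:avg} is at most $2\|f-\varphi\|_1$ for every $\varphi$ in the span, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Work on the event of Lemma \ref{l:random}, with $n$ large. Taking $f_n=f=1$ in \eqref{e:avg} shows that $\deg_n\to p$ uniformly. Hence $h_n=\tilde\sigma_n/\deg_n$ tends to $g$ in $L^1$. For each fixed $t$, Lemma \ref{l:floor} and \eqref{e:H1} give $\fl{h_n+t}\to\fl{g+t}$ in $L^1$. So \eqref{e:avg} yields
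\[
\eps_n(t):=\big\|P_n\fl{h_n+t}-\Phi(t)\big\|_\infty\to0.
\]
As in the Glivenko--Cantelli theorem, the convergence is uniform in $t$. Indeed, $\eps_n(t)$ has period $1$, and both $P_n\fl{h_n+t}$ and $\Phi(t)$ are nondecreasing in $t$, so for every $N\geq 1$
\[
\eps_n:=\sup_t\eps_n(t)\le\max_{0\le i\le N}\eps_n\big(\tfrac iN\big)+\max_{0\le i<N}\Big(\Phi\big(\tfrac{i+1}N\big)-\Phi\big(\tfrac iN\big)\Big).
\]
Letting $n\to\infty$ and then $N\to\infty$ gives $\eps_n\to0$. By Lemma \ref{l:compare},
\begin{equation}\label{e:sandwich}
\rho(y-\eps_n)\le s(G_n,\sigma_n)(y)\le\rho(y+\eps_n)\qquad\text{for all }y\in[0,1].
\end{equation}
Since $\rho$ is uniformly continuous on $[-1,2]$, the diagrams converge uniformly to $\rho$. The theorem now follows from \eqref{e:limit} and Lemma \ref{l:rot}.
\end{proof}

\begin{rmk}\label{r:lock}
If $s(C_p,\sigma)$ is constant on $[\alpha,\beta]$, then by \eqref{e:sandwich} the diagram $s(G_n,\sigma_n)$ is exactly equal to that constant on $[\alpha+\eps_n,\beta-\eps_n]$. This is the analogue for random graphs of \cite[Proposition 11]{Levine}.
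\end{rmk}

\section{Existence and continuity of the activity}\label{s:continuity}

In this section we reprove Theorems 4.11 and 5.2 of \cite{KLT}. A graphon $W$ is \emph{connected} if $\int_{S\times S^c}W>0$ whenever $0<\lambda(S)<1$. Let $\mathcal W_d$ be the set of connected graphons with $\deg_W\ge d$. (The graphons of finite diameter in \cite{KLT} are those belonging to $\mathcal W_d$ for some $d>0$.) The \emph{cut distance} is
\[
\dcut(W,W')=\sup_{S,T\subseteq[0,1]}\Big|\int_{S\times T}(W-W')\Big|.
\]
A pair $(W,\sigma)$ is \emph{smooth} if, for every $k\ge0$, we have $U^k\sigma/\deg_W\notin\Z$ almost everywhere.

\begin{thm}[Kiss, Levine and T\'othm\'er\'esz]\label{t:cont}
Let $d>0$, let $W\in\mathcal W_d$, and let $\sigma$ be any chip configuration on $W$.
\begin{itemize}
\item[(i)] The activity $a(W,\sigma)$ exists.
\item[(ii)] Suppose that $(W,\sigma)$ is smooth. If $W_n\in\mathcal W_d$ and chip configurations $\sigma_n$ on $W_n$ satisfy $\dcut(W_n,W)\to0$ and $\|\sigma_n-\sigma\|_1\to0$, then $a(W_n,\sigma_n)\to a(W,\sigma)$.
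\end{itemize}
\end{thm}

As in \cite{KLT}, we use subadditivity to reduce the problem to finitely many steps. The following inequality does this for both parts at once. Combined with a standard compactness argument, it replaces the theory of finite diameter.

\begin{lemma}\label{l:finite}
Let $\deg_W\ge d$ and $w_j=Pu_j$. For every $k\ge1$ and $c\in\R$,
\[
\limsup_j\Big\|\frac{w_j}j-c\Big\|_\infty\le\frac1d\Big\|\frac{u_k}k-c\Big\|_1+\frac1k.
\]
\end{lemma}

\begin{proof}
Let $\eta=\|u_k-kc\|_1/d$, $m=\fl{kc-\eta}$ and $M=\lceil kc+\eta\rceil$. Then $m\le w_k\le M$ by \eqref{e:bound}. By Lemma \ref{l:rec}, $(w_j)$ is the orbit of $0$ under the map $w\mapsto P\fl{h+w}$, which preserves order and commutes with adding an integer. Hence $im\le w_{ik}\le iM$, by induction on $i$. As $w_j$ is nondecreasing in $j$, we get $\fl{j/k}m\le w_j\le\lceil j/k\rceil M$. Divide by $j$, and note that $m/k$ and $M/k$ are within $(\eta+1)/k$ of $c$.
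\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
(i) By the symmetry of $W$, a step preserves $\|\sigma\|_1$. So $\|U^k\sigma/\deg_W\|_1\le K:=\|\sigma\|_1/d$ for all $k$. For $b_k=u_k/k$, the definition of the odometer and \eqref{e:balance} then give
\[
\|b_k\|_1\le K,\qquad\|b_k-Pb_k\|_1\le2K/k.
\]
By \eqref{e:bound}, the functions $Pb_k$ are uniformly bounded. The operator $P$ has a bounded kernel, so it is compact on $L^2$, and a subsequence of $P^2b_k$ converges in $L^2$ to some $b$. Since $P$ is also bounded on $L^1$, we have $b_k\to b$ in $L^1$ along this subsequence, and $Pb=b$. Consequently
\[
\iint W(x,z)\big(b(x)-b(z)\big)^2\,dx\,dz=2\int\deg_W\cdot\, b\,(b-Pb)=0.
\]
So $W$ vanishes on $\{b\le t\}\times\{b>t\}$ for every $t$. By connectedness, $b$ is a constant $a$.

Apply Lemma \ref{l:finite} with $c=a$, and let $k\to\infty$ along the subsequence. This shows that $w_j/j\to a$ uniformly. Since $|u_{j+1}-w_j|\le h+1$, it follows that $u_j/j\to a$ almost everywhere and in $L^1$.

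\medskip
(ii) For a measurable set $T$, splitting $[0,1]$ according to the sign of $A_n\one_T-A\one_T$ gives $\|A_n\one_T-A\one_T\|_1\le2\dcut(W_n,W)$. By \eqref{e:bound} and the density of simple functions, $A_nf_n\to Af$ in $L^1$ whenever $f_n\to f$ in $L^1$. In particular, $1/\deg_n\to1/\deg_W$ in measure, and these functions are bounded by $1/d$. By dominated convergence, $h_n=\sigma_n/\deg_n\to h$ in $L^1$, and $P_nf_n\to Pf$ in $L^1$ whenever $f_n\to f$ in $L^1$.

Let $u_k^{(n)}$ be the odometer of $(W_n,\sigma_n)$. By smoothness and \eqref{e:balance}, $h+Pu_k\notin\Z$ almost everywhere. So Lemmas \ref{l:rec} and \ref{l:floor} show, by induction on $k$, that $u_k^{(n)}\to u_k$ in $L^1$ for each fixed $k$. Now apply Lemma \ref{l:finite} to $(W_n,\sigma_n)$ with $c=a=a(W,\sigma)$. By the proof of (i), its left side equals $|a(W_n,\sigma_n)-a|$. Hence
\[
\limsup_n|a(W_n,\sigma_n)-a|\le\frac1d\Big\|\frac{u_k}k-a\Big\|_1+\frac1k,
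\]
and the right side tends to $0$ as $k\to\infty$.
\end{proof}

\end{document}
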